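\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\Diag}{\text{Diag}}
\newcommand{\Det}{\text{Det}}
\newcommand{\Tr}{\text{Tr}}

\begin{document}
\title{\textbf{All Lepton Sector Phases Compatible with a Finite Group of Generalized CP Elements}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine when the generalized CP elements of the Majorana neutrino mass matrix belong to a finite group, for arbitrary unphysical lepton phases and with no bound on the order of the group. For $N$ neutrinos, this happens if and only if $N^2+1$ explicit matrices have finite order. For three neutrinos we solve these conditions completely and find eight infinite series and one isolated solution. This classifies the mixing patterns of all finite flavor and CP groups that leave the Klein and CP symmetries unbroken for the neutrinos and a CP symmetry unbroken for the charged leptons. In each of the nine families we obtain the unphysical phases and exact conditions on the Dirac and Majorana phases. Every family can accommodate the measured mixing angles.
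\end{abstract}

\newpage

\section{Introduction\label{sec:intro}}

The JUNO data have made the solar angle a precision observable. A current global fit gives $0.2866\le\sin^2\theta_{12}\le0.3208$ at $3\sigma$ \cite{global}. The Dirac phase $\delta$ of the lepton mixing matrix $U_{\text{MNSP}}$ is known far less well, and the Majorana phases are not known at all. It is therefore timely to ask what a symmetry can predict for these phases once it is required to reproduce the angles.

A standard approach combines a finite flavor group with a generalized CP symmetry \cite{FHZ,HLS} and breaks it differently in the two lepton sectors (see \cite{review} for a review). Suppose that the neutrinos retain their full Klein symmetry and that the charged leptons retain an abelian group that distinguishes the three flavors. Fonseca and Grimus classified the resulting moduli of $U_{\text{MNSP}}$ for all finite groups \cite{FG}. Chen, Yao and Ding added CP and found the Majorana phases of the one pattern that was then viable \cite{CYD} (see also \cite{KN}). That pattern has $\sin^2\theta_{12}\ge1/3$ and now lies outside the range above. Schemes with smaller residual groups have been scanned up to group order 2000 \cite{YD}. The case of a single CP symmetry in the charged lepton sector was studied in \cite{CCDSV}, for three block diagonal CP matrices whose labels were treated as free parameters.

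In the bottom-up approach \cite{EGS}, the Klein elements $G_i$ and the CP elements $X_i$ are instead written in terms of the mixing parameters, and one looks for a finite group that contains them. Everett and Stuart \cite{ES} observed that the outcome depends on the unphysical lepton phases, which change the traces and orders of the $X_i$. They derived necessary conditions on orders and determinants, and compared the bitrimaximal example with the characters of $\Delta(96)$. They left open which other phases, and which other groups, can occur.

In this paper we settle this problem. We first give a finite list of order conditions that is both necessary and sufficient, for any number of neutrinos. We then find all of its solutions for three neutrinos. The problem turns out to be equivalent to the classification of finite flavor and CP groups that leave the neutrino symmetries intact and preserve a CP symmetry of the charged leptons. In contrast to \cite{FG,CYD}, no charged lepton flavor symmetry is assumed, and the solutions can fit the present angles with $\sin\delta\neq0$. The classification determines exactly which labels of \cite{CCDSV} can come from such a group, and shows that there are precisely two further families, which are not block diagonal.

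The paper is organized as follows. In Section~\ref{sec:finite} we derive the finiteness criterion and count the relations that it imposes. In Section~\ref{sec:three} we solve it for three neutrinos. Section~\ref{sec:bottomup} translates the solutions into conditions on the physical and unphysical phases and works out the bitrimaximal case in full. We conclude in Section~\ref{sec:conclusion}.

\section{Phases and Finite Symmetry Groups\label{sec:finite}}

We consider $N\ge2$ lepton families with Majorana neutrinos, and take the masses in each sector to be distinct and nonzero. In a basis in which the charged lepton matrix $M_e=m_em_e^\dagger$ is diagonal, we write
\begin{equation}\label{eq:V}
V^TM_\nu V=\Diag(|m_1|,\ldots,|m_N|),\qquad V=QU,\qquad Q=\Diag(e^{i\beta_\ell}).
\end{equation}
Here $U\equiv U_{\text{MNSP}}$ is taken in a fixed phase convention and includes the Majorana phases. The matrix $Q$ contains all unphysical phases, including the overall phase of $M_\nu$. We use $\ell$ for flavors and $a,b,c$ for neutrino mass states, and we set $z_\ell=e^{2i\beta_\ell}$.

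Let $\Sigma$ be the group of diagonal matrices with entries $\pm1$. It is generated by the reflections $R_a=1-2e_ae_a^T$, in which the $e_a$ are the coordinate vectors. The solutions of $G^TM_\nu G=M_\nu$ and $X^TM_\nu X=M_\nu^*$ are \cite{EGS,CYD}
\begin{equation}\label{eq:GX}
G(s)=VsV^\dagger,\qquad X(s)=VsV^T,\qquad s\in\Sigma .
\end{equation}
Let $H$ be the matrix group generated by the $X(s)$. It contains $G(s)=X(s)X(1)^{-1}$. We call $U$ \textit{admissible} if $H$ is finite for some choice of $Q$.

Although $H$ depends on unphysical phases, admissibility has a physical meaning. Let $\mathcal C$ denote complex conjugation, so that a CP transformation acts on flavor space as $X\mathcal C$. Since $X(s)^*=X(s)^{-1}$, the group $H$ is closed under complex conjugation. If $H$ is finite, then $H\cup H\mathcal C$ is a finite group of flavor and CP transformations. It contains all the $X(s)\mathcal C$, and it contains $\mathcal C$, which is a CP symmetry of $M_e$. Conversely, suppose that a finite group contains all the $X(s)\mathcal C$ and one $Y_e\mathcal C$ with $Y_e^\dagger M_eY_e=M_e^*$. Then $Y_e$ is diagonal, and a rephasing sets $Y_e=1$. In that basis the group contains $(X(s)\mathcal C)\mathcal C=X(s)$, so $H$ is finite. Hence, \textit{$U$ is admissible if and only if all the neutrino symmetries and at least one charged lepton CP symmetry lie in a common finite group.}

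To analyze $H$, we conjugate by $V$:
\begin{equation}\label{eq:W}
V^\dagger G(s)V=s,\qquad V^\dagger X(s)V=sW,\qquad W\equiv V^TV=U^TQ^2U .
\end{equation}
Thus $H$ is conjugate to the group $\langle\Sigma,W\rangle$, and all phases enter through the symmetric unitary matrix $W$. A given $W$ determines $V$ up to $V\to OV$, with $O$ real and orthogonal.

A necessary condition follows as in \cite{FG}. The element $G(R_a)G(R_b)^*$ of $H$ corresponds to $R_aW^{-1}R_bW$. This is the product of the reflections along $e_a$ and $W^{-1}e_b$, and so it is a rotation by $2\arccos|W_{ab}|$. Let us call $\cos(\pi r)$ a \textit{rational cosine} if $r\in\mathbb Q$. Then, for all $a$ and $b$,
\begin{equation}\label{eq:ratcos}
G(R_a)G(R_b)^*\text{ has finite order}\iff|W_{ab}|\text{ is a rational cosine}.
\end{equation}

We now turn to sufficiency. Let us assume only that the $N^2+1$ matrices
\begin{equation}\label{eq:test}
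X(1),\qquad X(R_a),\qquad X(R_aR_b),\qquad G(R_a)G(R_b)^*\qquad(a<b)
\end{equation}
have finite order. We will show that $H$ preserves a lattice and that all of its Galois conjugates are unitary.\footnote{Deducing finiteness from these two properties is a classical argument; see e.g.~\cite{BH}. The point here is that both follow from Eq.~\eqref{eq:test}.}

Let $p(x)$, $p_a(x)$ and $p_{ab}(x)$ denote $\Det(1-xsW)$ for $s=1$, $R_a$ and $R_aR_b$, respectively. By assumption, their coefficients are cyclotomic integers. Define the symmetric matrix of power series
\begin{equation}
F(x)=1+2xW(1-xW)^{-1}=1+2\sum_{m\ge1}x^mW^m .
\end{equation}
If $s=1-2\Pi$ with $\Pi$ a diagonal projector, then $1-xsW=[1+\Pi(F-1)](1-xW)$. Therefore $\Det(1-xsW)/p$ is the principal minor of $F$ selected by $\Pi$. Using $F_{ab}=F_{ba}$, we find
\begin{equation}\label{eq:minors}
pF_{aa}=p_a,\qquad (pF_{ab})^2=p_ap_b-p\,p_{ab}\qquad(a\ne b).
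\end{equation}
Now $pF_{ab}$ is a polynomial whose square has algebraic integer coefficients. By Gauss's lemma, its own coefficients are algebraic integers. Since $p(0)=1$, the same holds for the series $1/p$, and hence for $F$. It follows that $2W^m$ has algebraic integer entries for every $m\geq 0$. The lowest orders of Eq.~\eqref{eq:minors} also show that $W_{aa}$ and $W_{ab}^2$ lie in a cyclotomic field.

Let $L$ be the number field generated by the entries of $W$, and let $\mathcal O$ be its ring of integers. The module
\begin{equation}
\Lambda=\sum_{m\ge0}\sum_a\mathcal O\,W^me_a\ \subset\ \tfrac12\mathcal O^N
\end{equation}
is preserved by $W$, which has finite order. It is also preserved by each $R_a$, because $R_av=v-2v_ae_a$ and $2v_a\in\mathcal O$ for $v\in\Lambda$. Since $\Lambda$ contains every $e_a$, the matrix $2h$ has entries in $\mathcal O$ for all $h\in\langle\Sigma,W\rangle$.

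Next, let $\sigma$ be any automorphism of the field of algebraic numbers. It commutes with complex conjugation on cyclotomic numbers, and so
\begin{equation}
\sigma(W_{aa}^*)=\sigma(W_{aa})^*,\qquad\sigma(W_{ab}^*)=\pm\,\sigma(W_{ab})^* .
\end{equation}
By Eq.~\eqref{eq:ratcos}, $\sigma(W_{ab})\sigma(W_{ab}^*)=[\sigma(\cos\pi r)]^2$ for some rational $r$. This is nonnegative, so the sign is positive whenever $W_{ab}\neq0$. Applying $\sigma$ to $WW^*=1$ then shows that the symmetric matrix $\sigma(W)$ is unitary. Consequently $\sigma(h)$ is unitary for all $h\in\langle\Sigma,W\rangle$. The entries of $2h$ are thus elements of $\mathcal O$ all of whose conjugates have modulus at most two. There are only finitely many such numbers. We conclude that \textit{$H$ is finite if and only if the matrices in Eq.~\eqref{eq:test} have finite order.}

Before specializing to $N=3$, let us count the relations that admissibility imposes on $U$. We use three standard results. First, every finite subgroup of $U(N)$ has an abelian subgroup whose index is bounded in terms of $N$ \cite{Jordan}. Second, every subgroup contained in a sufficiently small neighborhood of a compact subgroup $M$ of a Lie group is conjugate to a subgroup of $M$ \cite{MZ}. Third, a finite group has only finitely many conjugacy classes of homomorphisms into a compact Lie group, because nearby homomorphisms are conjugate \cite{CF}.

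The closed subgroups of $U(N)$ form a compact space in the Hausdorff metric. A limit of finite subgroups has an abelian subgroup of finite index, as one sees by passing to a subsequence along which the abelian subgroups and their coset representatives converge. By the second result and compactness, there are finitely many such limits $M_j$ with the property that every finite subgroup is conjugate into one of them. We enlarge each $M_j$ by the scalar phases. Its identity component is a torus, so $\dim M_j\le N$.

If $\langle\Sigma,W\rangle$ is finite, we can therefore conjugate it into some $M_j$ in such a way that $\Sigma$ is mapped by one of finitely many homomorphisms $\rho$. If $w\in M_j$ is the image of $W$, then
\begin{equation}
W_{ab}^2=\tfrac14\Tr\big[(1-\rho(R_a))\,w\,(1-\rho(R_b))\,w\big]\qquad\text{for all }a,b .
\end{equation}
Compact matrix groups are real algebraic sets. Hence $W$ is confined to a compact semialgebraic set of dimension at most $N$, which is invariant under overall phases. Passing from $W$ to $V$ adds $N(N-1)/2$ dimensions, and the remaining rephasings add at most $N-1$. Thus, \textit{all admissible matrices lie in one closed, rephasing invariant, semialgebraic subset of $U(N)$ of codimension at least}
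\begin{equation}\label{eq:codim}
N^2-N-\frac{N(N-1)}2-(N-1)=\frac{(N-1)(N-2)}2 .
\end{equation}
This is the number of Dirac phases. The bound is sharp, because a real $U$ multiplied by any rational Majorana phases gives a diagonal $W$ of finite order for $Q=1$.

\section{Phases and Generalized CP for Three Neutrinos\label{sec:three}}

For $N=3$ we use the customary labels $X_0=X(1)$, $X_a=X(-R_a)$ and $G_a=G(-R_a)$. Since $R_aR_b=-R_c$ for distinct $a,b,c$, Eq.~\eqref{eq:test} reduces to seven matrices:
\begin{equation}\label{eq:seven}
X_0,\quad X_1,\quad X_2,\quad X_3,\quad G_1G_2^*,\quad G_1G_3^*,\quad G_2G_3^* .
\end{equation}
We will call two matrices $W$ equivalent if they are related by
\begin{equation}\label{eq:equiv}
W\to\xi\,P^TKWKP ,
\end{equation}
in which $\xi$ is a root of unity, $P$ is a permutation matrix, and $K$ is diagonal with $K^4=1$. This relabels the neutrinos and shifts the Majorana phases by multiples of $\pi$. It preserves finiteness, because $KWK=K(WK^2)K^{-1}$ and $K^2\in\Sigma$.

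We need one result from number theory, which goes back to Gordan \cite{Gordan}. A derivation from the theorem of Conway and Jones \cite{CJ} is given in \cite{FG} (see Eqs.~(29) and (30) there). If three nonnegative rational cosines have squares that sum to one, then up to ordering they are
\begin{equation}\label{eq:Gordan}
(0,\cos\vartheta,\sin\vartheta),\qquad\Big(\frac12,\frac1{\sqrt2},\frac12\Big),\qquad\text{or}\qquad\Big(\frac12,\frac\phi2,\frac1{2\phi}\Big),
\end{equation}
in which $\vartheta\in\pi\mathbb Q$ and $\phi=(1+\sqrt5)/2$.

We begin with the case in which an off-diagonal entry of $W$ vanishes. If $W_{ab}=0$, the orthogonality of rows $a$ and $b$ gives $W_{ac}W_{bc}^*=0$, so $W$ is block diagonal. For finite $H$, the $1\times1$ block is a root of unity. Up to equivalence, we may then write
\begin{equation}\label{eq:block}
W=\begin{pmatrix}\zeta B&0\\0&1\end{pmatrix},\qquad
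B=\begin{pmatrix}e^{i\chi}\cos\psi&i\sin\psi\\ i\sin\psi&e^{-i\chi}\cos\psi\end{pmatrix},\qquad0\le\psi\le\frac\pi2 ,
\end{equation}
with $|\zeta|=1$, and with $\chi=0$ if $\psi=\pi/2$. The determinant requires $\zeta$ to be a root of unity. The four $X_i$ then have finite order if and only if the $SU(2)$ matrices $B$ and $\Diag(-i,i)B$ do. Their traces are $2\cos\psi\cos\chi$ and $2\cos\psi\sin\chi$. By Eqs.~\eqref{eq:ratcos} and \eqref{eq:seven}, $H$ is therefore finite if and only if $\zeta$ is a root of unity and
\begin{equation}\label{eq:triple}
\sin\psi,\qquad\cos\psi\,|\cos\chi|,\qquad\cos\psi\,|\sin\chi|
\end{equation}
are all rational cosines. Their squares sum to one. Assigning the triples of Eq.~\eqref{eq:Gordan} to them in all possible orders gives the seven series of Table~\ref{tab:block}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
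\hline
Series&$\psi$&$\chi$&Rotation group\\\hline
C&$\psi=0$&$\chi\in\pi\mathbb Q$&cyclic\\\hline
D&$\psi\in\pi\mathbb Q$&$\sin2\chi=0$&dihedral\\\hline
T&$\sin\psi=1/\sqrt2$&$\cos2\chi=0$&$A_4$\\\hline
O&$\sin\psi=1/2$&$|\cos2\chi|=1/3$&$S_4$\\\hline
I$_1$&$\sin\psi=1/2$&$|\cos2\chi|=\sqrt5/3$&$A_5$\\\hline
I$_2$&$\sin\psi=\phi/2$&$|\cos2\chi|=1/\sqrt5$&$A_5$\\\hline
I$_3$&$\sin\psi=1/(2\phi)$&$|\cos2\chi|=1/\sqrt5$&$A_5$\\\hline
\end{tabular}
\caption{The block diagonal solutions. In each row, $\zeta$ is an arbitrary root of unity. The last column gives the action of $H$ on the doublet, modulo phases.\label{tab:block}}
\end{table}

We note that conditions on the individual $X_i$ do not suffice. For $\zeta=1$, $\chi=\pi/4$ and $\cos\psi=\sqrt2\cos(2\pi/5)$, all four $X_i$ have finite order. However, $\sin^2\psi=(1+\sqrt5)/4$ has a negative Galois conjugate. Thus $\sin\psi$ is not a rational cosine, and $H$ is infinite.

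Let us now suppose that $H$ is finite and that no off-diagonal entry of $W$ vanishes. By Eq.~\eqref{eq:ratcos}, the moduli in each row form one of the triples of Eq.~\eqref{eq:Gordan}. We first show that, up to a simultaneous permutation of rows and columns, the moduli are those of one of the real orthogonal matrices\footnote{These moduli also follow from the list in \cite{FG}. The symmetry of $W$ allows for the short direct argument given here. In the present problem the phases of $W$ must be found as well, since they determine the Majorana phases.}
\begin{equation}\label{eq:S}
S_{\rm M}=\frac12\begin{pmatrix}-1&\sqrt2&1\\\sqrt2&0&\sqrt2\\1&\sqrt2&-1\end{pmatrix},\qquad
S_{\rm G}=\frac12\begin{pmatrix}-1&\phi&\phi^{-1}\\\phi&\phi^{-1}&1\\\phi^{-1}&1&-\phi\end{pmatrix}.
\end{equation}
We use the cofactor identity, valid for distinct $a,b,c$,
\begin{equation}\label{eq:cofactor}
W_{ab}^2=W_{aa}W_{bb}-W_{cc}^*\,\Det(W).
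\end{equation}

If a diagonal entry vanishes, say $W_{22}=0$, this identity gives $|W_{33}|=|W_{12}|^2$ and $|W_{11}|=|W_{23}|^2$. Rows 1 and 3 then contain no zero, so $4|W_{12}|^2$ and $4|W_{23}|^2$ belong to $\{1,2,\phi^2,\phi^{-2}\}$. They sum to four, so both equal two. These are the moduli of $S_{\rm M}$.

If no entry vanishes, consider the three numbers $4|W_{ab}|^2$ with $a<b$. Any two of them occur in a common row. Up to ordering, they are therefore either $(1,\phi^2,\phi^{-2})$, which gives the moduli of $S_{\rm G}$, or $(1,1,r)$ with $r\in\{1,2,\phi^2,\phi^{-2}\}$. To exclude the latter, take $4|W_{12}|^2=r$ and recall that $u_a=2W_{aa}$ is an algebraic integer. We have $|u_1|^2=|u_2|^2=3-r$. The squared modulus of Eq.~\eqref{eq:cofactor} gives
\begin{equation}
r^2=|u_1u_2-2u_3^*\,\Det(W)|^2=(3-r)^2+2k ,
\end{equation}
in which $k$ is an algebraic integer. But then $k=3r-9/2$, which is impossible because $r$ is an algebraic integer.

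It remains to find the phases. Let $S$ be the relevant matrix of Eq.~\eqref{eq:S}, and rephase the rows and columns of $W$ so that its first row and column agree with those of $S$. The unitarity triangles formed with the first column have the same sides as those of $S$, so they are degenerate. This forces the other entries to agree as well. Hence $W=D_1SD_2$ with diagonal unitary $D_{1,2}$. Since $W$ is symmetric and $S_{ab}\ne0$ for $a\neq b$, the matrices $D_1$ and $D_2$ are proportional, and
\begin{equation}\label{eq:DSD}
W=DSD,\qquad D=\Diag(d_1,d_2,d_3).
\end{equation}

The traces $t_i=\Tr(X_i)$ are cyclotomic integers. They are the four sums $\pm W_{11}\pm W_{22}\pm W_{33}$ with an even number of minus signs, so
\begin{equation}\label{eq:tracesum}
\sum_{i=0}^3|t_i|^2=4\sum_a|W_{aa}|^2=\begin{cases}2&\text{for }S_{\rm M},\\4&\text{for }S_{\rm G}.\end{cases}
\end{equation}
If $t_i\ne0$, the Galois conjugates of $|t_i|^2$ are positive and their product is a positive integer. Their average is then at least one, with equality only if $|t_i|=1$. Let us average Eq.~\eqref{eq:tracesum} over the Galois group. For $S_{\rm M}$, we see that some $t_i$ must vanish. For $S_{\rm G}$, the only alternative is that $|t_i|=1$ for all $i$. That would give $\text{Re}(W_{aa}W_{bb}^*)=0$ for all three pairs, which is impossible for three nonzero complex numbers. In both cases, therefore, one of the $X_i$ is traceless.

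For $S_{\rm M}$, this means that $d_1^2=\pm d_3^2$, and Eq.~\eqref{eq:equiv} lets us set $d_1=d_3$. With $d=d_2/d_1$, the eigenvalues of $W$ are $-d_1^2$ and $\pm d\,d_1^2$. Thus $d_1^2$ and $d$ are roots of unity, and $W$ is equivalent to
\begin{equation}\label{eq:M}
\text{M}:\qquad W=\Diag(1,d,1)\,S_{\rm M}\,\Diag(1,d,1),\qquad d\text{ a root of unity}.
\end{equation}
Conversely, with $f_\pm=(e_1\pm e_3)/\sqrt2$, this matrix acts as
\begin{equation}\label{eq:Maction}
Wf_+=d\,e_2,\qquad We_2=d\,f_+,\qquad Wf_-=-f_- .
\end{equation}
The group $\Sigma$ permutes $f_+,f_-,e_2$ up to signs. The group that they generate is monomial, with nonzero entries of the form $\pm d^{\,k}$, and so it is finite.

For $S_{\rm G}$, the vanishing trace is a triangle with sides in the ratio $1:\phi^{-1}:\phi$. Since $\phi=1+\phi^{-1}$, the triangle is degenerate, and the $d_a^2$ agree up to signs. After a transformation by $K$, the matrix $W$ is a multiple of $S_{\rm G}$ by a phase. This phase is an eigenvalue of $W$ and hence a root of unity. We are left with
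\begin{equation}\label{eq:G}
\text{G}:\qquad W=S_{\rm G}.
\end{equation}
Conversely, $S_{\rm G}$ is the rotation by $\pi$ about $n=(1,\phi,\phi^{-1})/2$, and $-R_aS_{\rm G}$ is a rotation by $2\arccos n_a$. The $n_a$ and the entries of $S_{\rm G}$ are rational cosines, so all seven matrices of Eq.~\eqref{eq:seven} have finite order. In this case the $X_i$ generate the icosahedral group $A_5$.

To summarize, \textit{the four CP elements of three Majorana neutrinos belong to a finite group if and only if $W$ is equivalent to a member of one of the seven series of Table~\ref{tab:block}, to a member of the series M of Eq.~\eqref{eq:M}, or to the isolated solution G of Eq.~\eqref{eq:G}.}

One may ask whether fewer CP elements would give a similar restriction. Any three of the $X_i$ generate the fourth, since $X_3=X_1X_0^{-1}X_2$. For two of them, with $X_iX_j^{-1}=G_c$, we may choose $Q$ so that column $c$ of $V$ is real. Then $G_c$ is real and commutes with the symmetric unitary matrix $X_i$, so one real orthogonal matrix $O$ diagonalizes both. The replacement $V\to O\epsilon O^TV$, with $\epsilon$ a diagonal phase matrix, leaves $G_c$ unchanged and multiplies the eigenvalues of $X_i$ by those of $\epsilon^2$. An arbitrarily small change of this kind makes $\langle X_i,X_j\rangle$ finite. Two CP elements therefore allow a dense set of mixing matrices.

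A single CP element $X$ allows every mixing matrix. To see this, normalize $\Det(X)=1$ and rephase $X\to QXQ$ with $z_ez_\mu z_\tau=1$. The trace becomes $\sum_\ell y_\ell$, with $y_\ell=z_\ell X_{\ell\ell}$. Its Jacobian with respect to the two free phases is proportional to $\text{Im}(y_e^*y_\mu+y_\mu^*y_\tau+y_\tau^*y_e)$. If two diagonal entries of $X$ are nonzero, this does not vanish identically, and the trace covers an open set. In $SU(3)$ the trace fixes the spectrum and the elements of finite order are dense, so some $QXQ$ has finite order. If instead two diagonal entries vanish, symmetry and unitarity make $X$ a rephased permutation matrix, with the same conclusion. The restrictions found above thus set in at exactly three CP elements.

\section{Completion of Bottom-Up Constructions\label{sec:bottomup}}

We now express the classification in terms of $U$ and $Q$. We assume that no entry of $U$ vanishes, as the data require, and we let $(a,b,c)$ be a permutation of $(1,2,3)$.

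The matrix $W$ is block diagonal with singlet $c$ if and only if $Q^2Ue_c=W_{cc}U^*e_c$. For the series of Table~\ref{tab:block}, the unphysical phases are therefore
\begin{equation}\label{eq:zblock}
z_\ell=\xi\,U_{\ell c}^*/U_{\ell c},\qquad\xi\text{ a root of unity}.
\end{equation}
Taking the determinant gives $\zeta^2=e^{-2i\Omega_c}$, and the ratio of the diagonal entries of $B$ gives $\chi$, as follows:
\begin{equation}\label{eq:Omegachi}
\Omega_c=\arg\frac{U_{ec}U_{\mu c}U_{\tau c}}{\Det(U)},\qquad
e^{2i\chi_c}=\frac{\sum_\ell U_{\ell a}^2\,U_{\ell c}^*/U_{\ell c}}{\sum_\ell U_{\ell b}^2\,U_{\ell c}^*/U_{\ell c}}\quad(\psi_c\ne\pi/2).
\end{equation}
To find $\psi$, set $\xi=1$, so that column $c$ of $V$ is a real unit vector $r$, and let $v$ be column $a$. Then $\sin^2\psi=1-|v^Tv|^2=|v\times v^*|^2$. The vector $v\times v^*$ is parallel to $r$. Its $\tau$ component is $\pm2iJ/(r_er_\mu)$, in which $J$ is the Jarlskog invariant. Hence,
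\begin{equation}\label{eq:psi}
\sin\psi_c=\frac{2|J|}{|U_{ec}U_{\mu c}U_{\tau c}|}.
\end{equation}
Thus, \textit{$U$ belongs to a block diagonal series if and only if, for some column $c$, $\Omega_c\in\pi\mathbb Q$ and $(\psi_c,\chi_c)$ appears in Table~\ref{tab:block}.}

For $c=3$, in the standard parametrization with Majorana matrix $\Diag(1,e^{i\alpha_{21}/2},e^{i\alpha_{31}/2})$, these quantities are
\begin{equation}\label{eq:c3}
\begin{aligned}
\sin\psi_3&=\sin2\theta_{12}\,|\sin\delta|,\qquad\Omega_3=\alpha_{31}-\delta-\alpha_{21}/2,\\
2\chi_3&=2\arg(\cos\delta+i\cos2\theta_{12}\sin\delta)-\alpha_{21}.
\end{aligned}
\end{equation}
Correlations of this form were obtained in \cite{CCDSV} for freely chosen labels. Table~\ref{tab:block} gives the labels that finite groups allow. As an illustration, take $\sin^2\theta_{12}=0.3033$ \cite{global}. The series T, O, I$_1$, I$_2$ and I$_3$ then give $|\sin\delta|\approx0.77$, $0.54$, $0.54$, $0.88$ and $0.34$, respectively, for any $\theta_{13}$ and $\theta_{23}$. The series I$_3$, for example, contains $\delta\approx200^\circ$, for which $\alpha_{21}\approx79^\circ$ or $133^\circ$ modulo $180^\circ$. The series C, and the series D with $\sin\psi\le\sin2\theta_{12}$, also accommodate the measured angles.

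For the series M, let $c$ be the state with $W_{cc}=0$ and set $f_\pm=(e_a\pm e_b)/\sqrt2$. The freedom in $K$ amounts to multiplying column $b$ of $U$ by some $\kappa\in\{\pm1,\pm i\}$. After this is done, Eq.~\eqref{eq:Maction} requires $Wf_+=\xi e_c$ with $\xi$ a root of unity. This is equivalent to
\begin{equation}\label{eq:Mcond}
|U_{\ell a}+\kappa U_{\ell b}|^2=2|U_{\ell c}|^2,\qquad z_\ell=\frac{\sqrt2\,\xi\,U_{\ell c}^*}{U_{\ell a}+\kappa U_{\ell b}}\qquad(\ell=e,\mu,\tau).
\end{equation}
Conversely, $Wf_+=\xi e_c$ and $W^{-1}=W^*$ imply $We_c=\xi f_+$, so that $f_-$ is an eigenvector. Therefore \textit{the series M is characterized by Eq.~\eqref{eq:Mcond}, together with the requirement that $z_ez_\mu z_\tau\Det(U)^2$ be a root of unity.}

The Majorana phases can be eliminated from these conditions. After an overall rephasing, $r=Vf_-$ is real, and columns $a$ and $b$ of $V$ are $(g\pm r)/\sqrt2$ with $g=Vf_+$. We have $|g_\ell|=|U_{\ell c}|$, and thus $r_\ell^2=1-2|U_{\ell c}|^2$. Moreover, $g^Tg=f_+^TWf_+=0$ gives $\sum_\ell(\text{Re}\,g_\ell)^2=1/2$. Since $|U_{\ell a}|^2-|U_{\ell b}|^2=2r_\ell\,\text{Re}\,g_\ell$, we obtain a sum rule for $\cos\delta$,
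\begin{equation}\label{eq:Msum}
\sum_{\ell=e,\mu,\tau}\frac{\big(|U_{\ell a}|^2-|U_{\ell b}|^2\big)^2}{1-2|U_{\ell c}|^2}=2 ,
\end{equation}
provided that no denominator vanishes.

For the isolated solution, let $U'=UKP$ with $K$ and $P$ as in Eq.~\eqref{eq:equiv}. Equation~\eqref{eq:G} becomes
\begin{equation}\label{eq:Gcond}
Q^2=\xi\,\big(U'S_{\rm G}U'^T\big)^*,\qquad\xi\text{ a root of unity}.
\end{equation}
Hence, \textit{$U$ belongs to G if and only if $U'S_{\rm G}U'^T$ is diagonal for some $K$ and $P$.}

Both M and G can reproduce the measured angles. In each case $S=2nn^T-1$, with $n$ the second or third triple of Eq.~\eqref{eq:Gordan}, respectively. Up to column phases, the general solution of $V^TV=W$ is
\begin{equation}
V=O\,[\,nn^T+i(1-nn^T)\,],\qquad O\in O(3).
\end{equation}
Each row has the form $xn+iy$, with $x$ real and $y$ a real vector orthogonal to $n$. An electron row with squared moduli $P_a$ therefore exists if
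\begin{equation}\label{eq:erow}
n_1\sqrt{P_1-x^2n_1^2}-n_2\sqrt{P_2-x^2n_2^2}-n_3\sqrt{P_3-x^2n_3^2}=0
\end{equation}
has a solution. Take $P_a=(0.681,0.297,0.022)$ \cite{global} and let $x^2$ run from $0$ to $P_3/n_3^2$. The left side runs from about $-0.05$ to $0.05$ for M, and from about $-0.07$ to $0.09$ for G, so it has a zero in both cases.

We can still rotate the $\mu$ and $\tau$ rows of $O$ into each other. The imaginary part of the third column of $V$ has squared length $1-n_3^2$, of which at most $P_3$ lies in the electron row. Aligning the remainder with the $\mu$ row gives $|U_{\mu3}|^2\ge1-n_3^2-P_3$, and aligning it with the $\tau$ row gives $|U_{\mu3}|^2\le n_3^2$. By continuity, $|U_{\mu3}|^2$ takes every value between $0.25$ and $0.72$. This covers the allowed range of $\theta_{23}$.

Finally, we return to the example of \cite{ES}, which is bitrimaximal mixing. We write $V=Q\,U^{\text{BTM}}\,\Diag(e^{i\alpha'_a/2})$, with
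\begin{equation}
U^{\text{BTM}}=\frac16\begin{pmatrix}3+\sqrt3&2\sqrt3&3-\sqrt3\\-2\sqrt3&2\sqrt3&2\sqrt3\\-3+\sqrt3&2\sqrt3&-3-\sqrt3\end{pmatrix},
\end{equation}
and we look for all $z_\ell$ and $\alpha'_a$ that give a finite group. The diagonal of $W$ is
\begin{equation}\label{eq:BTMdiag}
\begin{gathered}
W_{11}=e^{i\alpha_1'}(A+\Delta),\qquad W_{22}=e^{i\alpha_2'}A,\qquad W_{33}=e^{i\alpha_3'}(A-\Delta),\\
A=\frac{z_e+z_\mu+z_\tau}3,\qquad\Delta=\frac{z_e-z_\tau}{2\sqrt3}.
\end{gathered}
\end{equation}
For a block diagonal solution, Eq.~\eqref{eq:zblock} makes the $z_\ell$ equal, and $W$ is then diagonal. This gives
\begin{equation}\label{eq:BTM1}
z_e=z_\mu=z_\tau=z,\qquad ze^{i\alpha_a'}\text{ roots of unity}.
\end{equation}

For the series M we need $W_{cc}=0$. Columns 1 and 3 each have an entry with squared modulus $(2+\sqrt3)/6>1/2$, so only $c=2$ is possible. Thus $A=0$, which fixes the ratios of the $z_\ell$ and gives $\Delta=\pm iz_\mu/2$. The moduli of $W$ are then those of $S_{\rm M}$, and Eq.~\eqref{eq:DSD} holds with $d_1^2=-2W_{11}$ and $d_3^2=-2W_{33}$. The group is finite exactly when $d_1^2=\pm d_3^2$ and both $d_1^2$ and $\Det(W)$ are roots of unity. With $\omega=e^{2\pi i/3}$, we obtain
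\begin{equation}\label{eq:BTM2}
(z_e,z_\mu,z_\tau)=z\,(\omega^{\pm1},1,\omega^{\mp1}),\qquad\alpha_3'-\alpha_1'\in\pi\mathbb Z,\qquad ze^{i\alpha_a'}\text{ roots of unity}.
\end{equation}

The solution G would require $3|A|^2+2|\Delta|^2=1$, with $4|A|^2\in\{1,\phi^2,\phi^{-2}\}$. Since $0\le|\Delta|^2\le1/3$, the only possibility is $|A|^2=1/4$ and $|\Delta|^2=1/8$. Writing $z_\ell\propto(e^{ix},e^{iy},e^{-ix})$, we find $\sin^2x=3/8$ and $\cos^2y=5/32$. Then
\begin{equation}
\big(|W_{11}|^2-|W_{33}|^2\big)^2=\frac{16}{27}\sin^2x\,\sin^2y=\frac3{16},
\end{equation}
whereas the moduli of $S_{\rm G}$ require $5/16$. Therefore, \textit{Eqs.~\eqref{eq:BTM1} and \eqref{eq:BTM2} are all of the phase choices for which the bitrimaximal CP elements lie in a finite group.}

The choice made in \cite{ES} is $\alpha'_a=(3\pi/2,\pi,3\pi/2)$ with $z_\ell=1$. It belongs to Eq.~\eqref{eq:BTM1}, and the $X_i$ generate $Z_4\times Z_2$. If we keep the same $\alpha_a'$ but take $z_\ell=(\omega,1,\omega^2)$, we find
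\begin{equation}
W=\frac12\begin{pmatrix}1&\sqrt2&i\\\sqrt2&0&-i\sqrt2\\i&-i\sqrt2&-1\end{pmatrix}.
\end{equation}
With $g_\pm=(e_1\mp ie_3)/\sqrt2$, this matrix is the cycle $g_+\to g_-\to e_2\to g_+$. The element $-R_2$ reverses both $g_\pm$, while $-R_1$ exchanges them and reverses $e_2$. The $X_i$ thus generate the rotation group $S_4$ of the cube. The same physical mixing matrix now gives a nonabelian group, and $X_0$ has order three. In particular, the even order found in \cite{ES} in the diagonal neutrino basis does not carry over to the flavor basis.

\section{Conclusions\label{sec:conclusion}}

Whether the generalized CP elements of the neutrino sector fit into a finite group depends on phases that cannot be measured. We have shown that suitable phases exist precisely when a finite flavor and CP group contains these symmetries together with a CP symmetry of the charged leptons. For any number of neutrinos, finiteness is decided by the orders of the matrices in Eq.~\eqref{eq:test}. For three neutrinos the solutions form eight infinite series and one isolated case. When $U_{\text{MNSP}}$ has no zeros, the unphysical phases are then given by Eqs.~\eqref{eq:zblock}, \eqref{eq:Mcond} and \eqref{eq:Gcond}. This replaces the necessary conditions of \cite{ES} by a complete solution.

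A condition that a phase be rational cannot be tested without a bound on the order of the group. The remaining relations can be tested, because they hold for groups of any order. If $\sin\delta\ne0$, then either one Majorana phase is fixed modulo $\pi$ by $\sin2\chi_c=0$ for some column $c$, or the mixing matrix lies in one of the families T, O, I$_{1,2,3}$, M and G. Each of these ties both $\delta$ and at least one Majorana phase to the mixing angles.

These results assume that the residual symmetries are exact and that no neutrino is massless. We have not addressed the vacuum alignment needed to realize them, or the corrections that would arise in a specific model. Within these assumptions, the list contains every pattern that a top-down construction with these residual symmetries can produce.

\begin{thebibliography}{99}

\bibitem{global}
M.~Beccaria, D.~V.~Forero, P.~Mart\'inez-Mirav\'e, C.~A.~Ternes, M.~T\'ortola and J.~W.~F.~Valle, ``Global fit analysis of neutrino oscillations in the JUNO era,'' arXiv:2612.18488.

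\bibitem{FHZ}
F.~Feruglio, C.~Hagedorn and R.~Ziegler, ``Lepton mixing parameters from discrete and CP symmetries,'' JHEP {\bf 07} (2013) 027, arXiv:1211.5560.

\bibitem{HLS}
M.~Holthausen, M.~Lindner and M.~A.~Schmidt, ``CP and discrete flavour symmetries,'' JHEP {\bf 04} (2013) 122, arXiv:1211.6953.

\bibitem{review}
G.-J.~Ding and J.~W.~F.~Valle, ``The symmetry approach to quark and lepton masses and mixing,'' arXiv:2402.16963.

\bibitem{FG}
R.~M.~Fonseca and W.~Grimus, ``Classification of lepton mixing matrices from finite residual symmetries,'' JHEP {\bf 09} (2014) 033, arXiv:1405.3678.

\bibitem{CYD}
P.~Chen, C.-Y.~Yao and G.-J.~Ding, ``Neutrino mixing from CP symmetry,'' Phys.\ Rev.\ D {\bf 92} (2015) 073002, arXiv:1507.03419.

\bibitem{KN}
S.~F.~King and T.~Neder, ``Lepton mixing predictions including Majorana phases from $\Delta(6n^2)$ flavour symmetry and generalised CP,'' arXiv:1403.1758.

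\bibitem{YD}
C.-Y.~Yao and G.-J.~Ding, ``CP symmetry and lepton mixing from a scan of finite discrete groups,'' Phys.\ Rev.\ D {\bf 94} (2016) 073006, arXiv:1606.05610.

\bibitem{CCDSV}
P.~Chen, S.~Centelles Chuli\'a, G.-J.~Ding, R.~Srivastava and J.~W.~F.~Valle, ``Neutrino predictions from generalized CP symmetries of charged leptons,'' JHEP {\bf 07} (2018) 077, arXiv:1802.04275.

\bibitem{EGS}
L.~L.~Everett, T.~Garon and A.~J.~Stuart, ``A bottom-up approach to lepton flavor and CP symmetries,'' JHEP {\bf 04} (2015) 069, arXiv:1501.04336.

\bibitem{ES}
L.~L.~Everett and A.~J.~Stuart, ``Lepton sector phases and their roles in flavor and generalized CP symmetries,'' arXiv:1611.03020.

\bibitem{BH}
F.~Beukers and G.~Heckman, ``Monodromy for the hypergeometric function ${}_nF_{n-1}$,'' Invent.\ Math.\ {\bf 95} (1989) 325.

\bibitem{Jordan}
C.~Jordan, ``M\'emoire sur les \'equations diff\'erentielles lin\'eaires \`a int\'egrale alg\'ebrique,'' J.\ Reine Angew.\ Math.\ {\bf 84} (1878) 89.

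\bibitem{MZ}
D.~Montgomery and L.~Zippin, ``A theorem on Lie groups,'' Bull.\ Amer.\ Math.\ Soc.\ {\bf 48} (1942) 448.

\bibitem{CF}
P.~E.~Conner and E.~E.~Floyd, \textit{Differentiable Periodic Maps}, Springer (1964).

\bibitem{Gordan}
P.~Gordan, ``Ueber endliche Gruppen linearer Transformationen einer Ver\"anderlichen,'' Math.\ Ann.\ {\bf 12} (1877) 23.

\bibitem{CJ}
J.~H.~Conway and A.~J.~Jones, ``Trigonometric diophantine equations (On vanishing sums of roots of unity),'' Acta Arith.\ {\bf 30} (1976) 229.

\end{thebibliography}

\end{document}
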